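\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\tp}[1]{{}^t\!#1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Transvections as commutators in $\Sp(2g,\Z)$]
{Products of transvections as commutators in the symplectic group:
a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Catanese, Corvaja and Zannier on
the powers of products of standard transvections which are commutators in
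$\Sp(2g,\Z)$.

For $g\geq 3$ one argument covers all genera, all numbers of factors and
all exponents. It shows that every product of powers of transvections along
disjoint circles is a commutator.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

The monodromy of a Lefschetz fibration over a curve of genus $1$ expresses
a product of Dehn twists as a single commutator (see for instance
\cite{sy}). Passing to the homology of the fibre, one is led to ask which
products of transvections are commutators in $\Sp(2g,\Z)$.

Catanese, Corvaja and Zannier \cite{ccz} studied this question for the
powers of $T_k$, the product of the first $k$ standard commuting
transvections. Their main algebraic result is the theorem which concludes
their Section~7. It says that $T_1^m$, for $m\neq0$, is never a commutator
if $g=1$, is one exactly for even $m$ if $g=2$, and is always one if
$g\geq3$; that $T_k$ is a commutator for $g\geq k\geq2$; and that $T_k^m$
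is a commutator for $g\geq 2k$ if $m$ is even, and for $g\geq 3k$ if $m$ is
odd. This note is devoted to that theorem; the results of \cite{ccz} on
algebraic surfaces are independent of it.

In \cite{ccz} the commutators come from four separate solutions, two of
size $4$ and two of size $6$, which are then combined by direct sums. The
obstruction in genus $2$ is proved twice: by a case analysis of invariant
subspaces, and by constructing an isomorphism
$\mathfrak S_6\simeq\Sp(4,\F_2)$ and comparing classes of involutions.

In the first section we recall that a commutator is obtained from each
integral solution of the linear equation $AS\,\tp{A}-S=M$. This equation is
used in \cite{ccz} for the even powers of $T_1$ in genus $2$. The solutions
found there for $T_2$ and $T_3$, by means of units $\lambda$ of a quadratic
and of a cubic field such that $\lambda^2-1$ is again a unit, have the same
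shape.

The second section deals with $g\leq2$, where we shorten known arguments.
For $g=1$ we apply the trace computation of \cite{ccz} to both entries of
the commutator. For $g=2$ the matrix of the golden ratio, which serves in
\cite{ccz} for $T_2$, gives all the required commutators at once. The
obstruction is read off from the classical action on the six odd theta
characteristics (see \cite[Chapter~5]{dolg}), with no need to identify the
group $\Sp(4,\F_2)$.

The new point is in the third section. For each $g\geq3$ there is a matrix
$A$ for which the above equation has an integral solution for \emph{every}
$M$, so that no solution has to be found or checked. The reason is that the
characteristic polynomial of $A$ has no pair of mutually inverse roots in
any field, and this follows by multiplying two equations. The polynomials
we use are known from the work of Dufresnoy and Pisot \cite{dp} on the
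smallest Pisot numbers, but none of that theory is needed.

The outcome is Theorem~\ref{last}, which contains the theorem of
\cite{ccz} and removes the conditions $g\geq2k$ and $g\geq3k$. Its proof
uses only elementary linear algebra.

\section{Transvections and symmetric matrices}

Let $e_1,\dots,e_g,f_1,\dots,f_g$ be the canonical basis of $\Z^{2g}$, with
coordinates $x_1,\dots,x_g,y_1,\dots,y_g$, and with the symplectic form
given by
\[
(e_i|f_j)=\delta_{ij},\qquad (e_i|e_j)=(f_i|f_j)=0 .
\]
By a commutator we always mean a single commutator
$[X,Y]=XYX^{-1}Y^{-1}$ with $X,Y\in\Sp(2g,\Z)$.

\begin{definition}
(1) The \textbf{transvection} along $c\in\Z^{2g}$ is
$T_c(v):=v+(c|v)c$. For $1\leq k\leq g$ we set
$T_k:=T_{e_1}\cdots T_{e_k}$.

(2) For $A\in\GL(g,\Z)$, and for a symmetric integral $g\times g$ matrix
$S$, we consider the elements of $\Sp(2g,\Z)$
\[
L(A):=\begin{pmatrix}A&0\\0&\tp{A}^{-1}\end{pmatrix},\qquad
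U(S):=\begin{pmatrix}I&S\\0&I\end{pmatrix}.
\]
\end{definition}

Up to the ordering of the basis, $T_k$ is the matrix so denoted in
\cite{ccz}. We have $U(S)U(S')=U(S+S')$, and
\begin{equation}\label{power}
T_k^m=U(mE_k),\qquad
E_k:=\mathrm{diag}(\underbrace{1,\dots,1}_{k},0,\dots,0).
\end{equation}
Since $L(A)U(S)L(A)^{-1}=U(AS\,\tp{A})$, we also have
\begin{equation}\label{comm}
[L(A),U(S)]=U(AS\,\tp{A}-S).
\end{equation}

\section{Commutators in $\Sp(2g,\Z)$ for $g\leq2$}

\subsection{The case $g=1$}

\begin{proposition}\label{one}
If $m\neq0$, then $T_1^m$ is not a commutator in $\Sp(2,\Z)=\SL(2,\Z)$.
\end{proposition}

\begin{proof}
Suppose that $T_1^m=[X,Y]$. Then
\[
T_1^mY=XYX^{-1},\qquad T_1^{-m}X=YXY^{-1}.
\]
Taking traces gives $mY_{21}=mX_{21}=0$. Thus $X$ and $Y$ are upper
triangular, hence they are powers of $T_1$ up to sign. So they commute, a
contradiction.
\end{proof}

\subsection{The case $g=2$}

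\begin{theorem}\label{two}
Let $M=\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$ be an
integral matrix. Then $U(M)$ is a commutator in $\Sp(4,\Z)$ if and only if
$a+b+c$ is even.
\end{theorem}

The necessity of the condition rests on the following classical fact.

\begin{lemma}\label{sign}
There is a homomorphism $\varepsilon:\Sp(4,\Z)\to\{\pm1\}$ with
$\varepsilon(T_1)=-1$.
\end{lemma}

\begin{proof}
The group acts, by $q\mapsto q\circ X^{-1}$, on the functions
$q:\F_2^4\to\F_2$ satisfying $q(v+w)=q(v)+q(w)+(v|w)$. These are the sums
of $q_0(x,y):=x_1y_1+x_2y_2$ and of a linear form:
\[
q(x,y)=q_0(x,y)+\alpha\cdot x+\beta\cdot y
      =q_0(x+\beta,y+\alpha)+\alpha\cdot\beta,
\qquad \alpha,\beta\in\F_2^2 .
\]
As $q_0$ has ten zeros, $q$ has ten zeros if $\alpha\cdot\beta=0$ and six
if $\alpha\cdot\beta=1$. Hence the group permutes the functions with
$\alpha\cdot\beta=1$. Let $\varepsilon$ be the sign of this permutation.

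Now $T_1$ replaces $x_1$ by $x_1+y_1$, so it adds $(1+\alpha_1)y_1$ to $q$.
It therefore moves $q$ exactly when $\alpha_1=0$. Together with
$\alpha\cdot\beta=1$ this forces $\alpha_2=\beta_2=1$ and leaves $\beta_1$
free. So $T_1$ acts as a transposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{two}]
For
\[
A=\begin{pmatrix}1&1\\1&0\end{pmatrix},\quad
S=\begin{pmatrix}b&s\\s&b-c\end{pmatrix}
\quad\text{we have}\quad
AS\,\tp{A}-S=\begin{pmatrix}2s+b-c&b\\b&c\end{pmatrix}.
\]
If $a+b+c$ is even, we take $s=(a-b+c)/2$, and $U(M)$ is a commutator by
\eqref{comm}. If $a+b+c$ is odd, then $U(M)T_1=U(M+E_1)$ is a commutator by
the even case. Hence $\varepsilon(U(M))=-1$, and $U(M)$ is not even a
product of commutators.
\end{proof}

\section{Commutators in $\Sp(2g,\Z)$ for $g\geq3$}

For $g\geq3$ the polynomial
\[
p(t):=t^{g-2}(t^2-t-1)+t^2-1
\]
is monic of degree $g$, with constant term $-1$. Its companion matrix $A$
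therefore lies in $\GL(g,\Z)$.

\begin{theorem}\label{three}
Let $g\geq3$. For every symmetric integral $g\times g$ matrix $M$ there is
a symmetric integral matrix $S$ such that $U(M)=[L(A),U(S)]$.
\end{theorem}

\begin{proof}
We claim that in no field does $p$ vanish both at an element $\lambda\neq0$
and at its inverse. Indeed, with $u:=\lambda-\lambda^{-1}$, the equations
$\lambda^{-1}p(\lambda)=0$ and $\lambda\, p(\lambda^{-1})=0$ read
\[
\lambda^{g-2}(1-u)=u,\qquad \lambda^{2-g}(1+u)=-u .
\]
Their product is $1-u^2=-u^2$, which is absurd.

Consider now the endomorphism $\Phi(S):=AS\,\tp{A}-S$ of the lattice of all
integral $g\times g$ matrices, that is, $\Phi=A\otimes A-I$. Let $\ell$ be
a prime, and let $\lambda_1,\dots,\lambda_g$ be the roots of $p$ in
$\overline{\F}_\ell$, counted with multiplicity. Putting $A$ in triangular
form over this field, we see that $\det\Phi$ reduces modulo $\ell$ to
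$\prod_{i,j}(\lambda_i\lambda_j-1)$, which is not zero by the claim. So no
prime divides $\det\Phi$, and $\Phi$ is invertible over $\Z$.

Let $S:=\Phi^{-1}(M)$. Since $\Phi$ commutes with transposition and $M$ is
symmetric, $S$ is symmetric. We conclude by \eqref{comm}.
\end{proof}

\begin{example}
Although the proof does not need them, the solutions are easy to compute.
For $g=3$ we have $p(t)=t^3-t-1$, and for $M=\mathrm{diag}(m_1,m_2,m_3)$,
with $n:=m_1+m_2+m_3$, we get
\[
A=\begin{pmatrix}0&0&1\\1&0&1\\0&1&0\end{pmatrix},\qquad
S=\begin{pmatrix}-n-m_1&0&n\\0&-m_1-m_2&n\\n&n&-n\end{pmatrix}.
\]
\end{example}

\begin{remark}
The homology classes $c_i$ of disjoint circles on a closed oriented surface
of genus $g$ are pairwise orthogonal, so they lie in the span of
$e_1,\dots,e_g$ for a suitable symplectic basis. Viewing them as columns in
$\Z^g$, we have $\prod_i T_{c_i}^{m_i}=U(\sum_i m_i\,c_i\,{}^tc_i)$. For
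$g\geq3$ every such product is thus a commutator, whatever the exponents,
and whether or not the $c_i$ are independent.
\end{remark}

In view of \eqref{power}, Proposition~\ref{one} and
Theorems~\ref{two} and~\ref{three}, applied to $M=mE_k$, give the complete
answer for the powers of $T_k$.

\begin{theorem}\label{last}
Let $1\leq k\leq g$ and $m\in\Z$. Then $T_k^m$ is a commutator in
$\Sp(2g,\Z)$, with exactly the following exceptions:
\begin{enumerate}
\item[(a)] $g=1$ and $m\neq0$;
\item[(b)] $g=2$, $k=1$ and $m$ odd.
\end{enumerate}
In particular the six assertions of \cite{ccz} hold:
\begin{enumerate}
\item for $g=1$, no $T_1^m$ with $m\neq0$ is a commutator;
\item for $g=2$, the commutators among the $T_1^m$ are those with $m$ even;
\item for $g\geq3$, every $T_1^m$ is a commutator;
\item for $g\geq k\geq2$, the element $T_k$ is a commutator;
\item for $g\geq2k$, every even power of $T_k$ is a commutator;
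\item for $g\geq3k$, every odd power of $T_k$ is a commutator.
\end{enumerate}
\end{theorem}

\end{document}
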